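\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[A short proof of the high-dimensional entropic CLT]{A short proof of the high-dimensional entropic CLT under a Poincar\'e inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

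\begin{abstract}
We give a short proof of the bounds of Deng, Wang and Xu for the entropic central limit theorem in $\R^d$ under a Poincar\'e inequality with constant $R$. The decay of the Fisher information is obtained by integrating by parts with a Stein kernel and applying the Cauchy--Schwarz inequality. The proof also improves their factor $2dR/(2dR+n-1)$ to the dimension-free factor $2R/(2R+n-1)$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A random vector $X$ in $\R^d$ is called \emph{isotropic} if $\E X=0$ and $\Cov(X)=I_d$. Given i.i.d.\ isotropic random vectors $X_1,X_2,\dots$, write
\[
Z_n:=\frac1{\sqrt n}\sum_{i=1}^nX_i,\qquad Z\sim\mathcal N(0,I_d).
\]
If $X$ has density $p_X$ and score $\rho_X:=\nabla p_X/p_X$, its relative entropy and relative Fisher information are
\[
\Ent(X\mid Z):=\int_{\R^d}p_X\log\frac{p_X}{p_Z}\dd x,
\qquad
J(X):=\E|\rho_X(X)+X|^2.
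\]
Both are set to $\infty$ if there is no density, and $J(X):=\infty$ if the density is not weakly differentiable. The Poincar\'e constant $C_P(X)$ is the least $C$ such that $\Var(f(X))\le C\,\E|\nabla f(X)|^2$ for every locally Lipschitz $f$. This note concerns the rate at which $\Ent(Z_n\mid Z)$ tends to zero when $R=C_P(X_1)$ is finite.

For $d=1$, Artstein, Ball, Barthe and Naor \cite{ABBN04} and Johnson and Barron \cite{JB04} proved that $\Ent(Z_n\mid Z)\le\theta_n\Ent(X_1\mid Z)$, where
\[
\theta_n:=\frac{2R}{2R+n-1}.
\]
For general $d$, Courtade, Fathi and Pananjady \cite{CFP19} used Stein kernels to get the rate $O(n^{-1}\log n)$ when $J(X_1)<\infty$. Deng, Wang and Xu \cite[Theorem 1.1]{DWX26} removed the logarithm by showing that
\begin{equation}\label{eq:DWX}
\Ent(Z_n\mid Z)\le\min\left\{\theta_{n,d}\Ent(X_1\mid Z),\ \sqrt{\frac{d(R-1)}{n}\,\theta_{n,d}\,J(X_1)}\right\},
\end{equation}
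where $\theta_{n,d}:=2dR/(2dR+n-1)$.

More is known for log-concave summands. Ball and Nguyen \cite{BN12} and Bizeul \cite{Biz23} proved dimension-free jump inequalities for two summands. Building on the martingale method of Eldan, Mikulincer and Zhai \cite{EMZ20}, Maitre \cite{Mai26} recently obtained
\begin{equation}\label{eq:Maitre}
\Ent(Z_n\mid Z)\le\frac Cn\min\bigl\{1+\log^2(ed)\Ent(X_1\mid Z),\ d\bigr\}.
\end{equation}
Here and below, $C$ is a universal constant.

\subsection{Main result and comparison with earlier bounds}

We prove \eqref{eq:DWX} in the following stronger form.

\begin{theorem}\label{thm:main}
Suppose that $X_1,X_2,\dots$ are i.i.d.\ and isotropic in $\R^d$, with $C_P(X_1)=R<\infty$. For every $n\ge1$,
\[
\Ent(Z_n\mid Z)\le\min\left\{\theta_n\Ent(X_1\mid Z),\ \frac\pi4\sqrt{\frac{d(R-1)}{n}\,\theta_n\,J(X_1)}\right\}.
\]
\end{theorem}

\begin{remark}
\begin{enumerate}[label=(\arabic*),leftmargin=2em]
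\item Since $\theta_n\le\theta_{n,d}$ and $\pi/4<1$, Theorem \ref{thm:main} implies both bounds in \eqref{eq:DWX} for all $n$ and $d$.
\item If $X_1$ is log-concave, then $R\le C\log(d+1)$ by \cite{Kla23}, and $R\le C$ by the recent proof of the Kannan--Lov\'asz--Simonovits conjecture (see the preprint \cite[Theorem 1.1]{BKL26}). With the latter bound, Theorem \ref{thm:main} gives $\Ent(Z_n\mid Z)\le Cn^{-1}\Ent(X_1\mid Z)$. This is the strengthening of \eqref{eq:Maitre} proposed in \cite{Mai26}.
\end{enumerate}
\end{remark}

\subsection{Proof strategy}

As in \cite{ABBN04,JB04,DWX26}, de Bruijn's identity reduces the theorem to estimates on $J(W)=\E|V|^2$, where $W$ is a smoothed version of $Z_n$ and $V=\rho_W(W)+W$. Each of our estimates is an instance of the Cauchy--Schwarz inequality in the form
\begin{equation}\label{eq:CS}
J(W)=\E[V\cdot\xi]\quad\Longrightarrow\quad J(W)\le\E|\xi|^2.
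\end{equation}
Integration by parts provides two explicit choices of $\xi$. One is a sum over single summands, the other is a sum over pairs, and they are orthogonal. Their best convex combination gives the factor $\theta_n$.

This replaces the projections between ridge and additive functions in \cite{DWX26}, together with the telescoping decomposition and the two-sided estimate of the projection error. The second bound also comes from \eqref{eq:CS}, so the log-Harnack inequality, the HWI inequality and the Wasserstein CLT used there are not needed. We quote only de Bruijn's identity and textbook properties of the Poincar\'e constant.

Several ingredients are borrowed. The Stein kernel is the one constructed in \cite{CFP19}. Pairing the Stein kernel of one summand with the score of another is due to Nourdin, Peccati and Swan \cite[Section III]{NPS14b}. Correcting the additive score by means of the spectral gap, and then optimizing, goes back to \cite{ABBN04} in dimension one. The orthogonality of the pair terms is that of Hoeffding \cite{Hoe48}. What we add is the estimate \eqref{eq:key}, and the observation that it can be applied because the Jacobian of a score is symmetric.

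\subsection{Organization of the paper}

Section \ref{sec:pre} fixes notation and recalls standard facts. Section \ref{sec:proof} treats in turn the Stein kernel, the Fisher information and the entropy.

\section{Preliminaries}\label{sec:pre}

In this section $X$ is isotropic with $C_P(X)\le R<\infty$. Then $R\ge1$, and $X$ has moments of all orders \cite[Section 4.4]{BGL14}. Let $\cP$ be the class of $C^1$ functions or vector fields on $\R^d$ which, together with their first derivatives, grow at most polynomially. For a vector field $w$, the matrix $\nabla w$ has columns $\nabla w_1,\dots,\nabla w_d$. For matrices, $\langle A,B\rangle:=\tr(A^\top B)$ and $\|A\|^2:=\langle A,A\rangle$.

\subsection{Score function and integration by parts}

Suppose that $J(X)<\infty$. For a function $f\in\cP$, both $fp_X$ and its weak gradient are integrable, so
\begin{equation}\label{eq:ibp}
\E[f(X)\rho_X(X)]=-\E\nabla f(X).
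\end{equation}
In particular, $\E\rho_X(X)=0$ and $\E[\rho_X(X)X^\top]=-I_d$. It follows that the Fisher information matrix $F:=\E[\rho_X(X)\rho_X(X)^\top]$ is invertible and that $J(X)=\tr F-d$. Applying \eqref{eq:ibp} to the components of a vector field $w\in\cP$ gives
\begin{align}
\E[X\cdot w(X)-\dv w(X)]&=\E\bigl[w(X)\cdot(\rho_X(X)+X)\bigr],\label{eq:score}\\
\E\langle A,\nabla w(X)\rangle&=-\E[w(X)\cdot A\rho_X(X)]\quad\text{if $\nabla w$ is symmetric},\label{eq:sym}
\end{align}
where $A$ is any constant matrix. (Without symmetry, $A^\top$ would appear on the right of \eqref{eq:sym}.)

\subsection{Ornstein--Uhlenbeck flow and de Bruijn identity}\label{sec:OU}

Take $Z$ independent of $X$, and for $t>0$ put
\[
X(t):=e^{-t}X+\sigma Z,\qquad\sigma:=\sqrt{1-e^{-2t}}.
\]
This vector is isotropic. The Poincar\'e constant is subadditive over independent sums and $C_P(Z)=1$ (see \cite[Chapter 4]{BGL14}), so $C_P(X(t))\le e^{-2t}R+\sigma^2\le R$.

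The density of $X(t)$ is smooth and positive, and $\rho_{X(t)}\in\cP$; in particular $J(X(t))<\infty$. Indeed, differentiating the Gaussian convolution gives
\[
\rho_{X(t)}(y)=\sigma^{-2}m,\qquad\nabla\rho_{X(t)}(y)=\sigma^{-4}K-\sigma^{-2}I_d,
\]
where $m$ and $K$ are the mean and covariance of $D:=e^{-t}X-y$ after reweighting by $e^{-|D|^2/(2\sigma^2)}$. The weight decreases in $|D|$, so $|m|^2+\tr K\le\E|D|^2\le d+|y|^2$.

We use de Bruijn's identity in the form
\begin{equation}\label{eq:debruijn}
\Ent(X\mid Z)=\int_0^\infty J(X(t))\dd t,
\end{equation}
valid for every isotropic $X$; see \cite[Lemma 1]{Bar86} and \cite[Lemma 2.3]{NPS14a}. (If the entropy is infinite, apply the identity to $X(s)$ and let $s\downarrow0$, using lower semicontinuity.)

\section{Proof of the main theorem}\label{sec:proof}

\subsection{The Stein kernel and related upper bounds}

The first part of the following lemma is from \cite{CFP19}, whose Stein kernel is $I_d+B^\top$ in our notation.

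\begin{lemma}\label{lem:stein}
Let $X$ be isotropic with $C_P(X)\le R$. There is a matrix-valued function $B$ such that $\E B(X)=0$, $\E\|B(X)\|^2\le d(R-1)$, and
\begin{equation}\label{eq:stein}
\E[X\cdot w(X)-\dv w(X)]=\E\langle B(X),\nabla w(X)\rangle
\end{equation}
for all vector fields $w\in\cP$. If $J(X)<\infty$ and $X'$ is an independent copy of $X$, then
\begin{equation}\label{eq:key}
\E|B(X)\rho_X(X')|^2\le R\,J(X).
\end{equation}
\end{lemma}

\begin{proof}
Let $\mu$ be the law of $X$, and let $H$ be the closure of $\{\nabla f:f\in\cP\}$ in $L^2(\mu;\R^d)$. If $g\in L^2(\mu)$ has mean zero, the Poincar\'e inequality gives $|\int gf\dd\mu|\le\sqrt R\,\|g\|_2\|\nabla f\|_2$. By the Riesz representation theorem, there is a unique $Tg\in H$, linear in $g$, with
\[
\int gf\dd\mu=\int Tg\cdot\nabla f\dd\mu\quad(f\in\cP),\qquad\text{and}\qquad\|Tg\|_2^2\le R\|g\|_2^2.
\]
Define the matrix-valued function $\tau$ by $\tau a:=T(a\cdot x)$ for $a\in\R^d$, and set $B:=\tau-I_d$. Taking $f$ linear shows that $\E\tau(X)=I_d$. Hence $\E B(X)=0$ and $\E\|B(X)\|^2=\E\|\tau(X)\|^2-d\le d(R-1)$. Taking $g=x_k$, $f=w_k$ and summing over $k$ gives \eqref{eq:stein}.

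Now let $J(X)<\infty$. Every constant vector $b$ lies in $H$, so \eqref{eq:ibp} says that $T(b\cdot\rho_X)=-b$. Since the mean minimizes the mean square deviation,
\begin{align*}
\E|B(X)a|^2\le\E|\tau(X)a-b|^2&=\|T(a\cdot x+b\cdot\rho_X)\|_2^2\\
&\le R\bigl(|a|^2-2a\cdot b+b\cdot Fb\bigr).
\end{align*}
For $b=F^{-1}a$, the last expression is $R(|a|^2-a\cdot F^{-1}a)$. Substitute $a=\rho_X(X')$ and take expectations to get the bound $R(\tr F-d)=RJ(X)$.
\end{proof}

\subsection{Decay of the relative Fisher information}

Let $(X_i)$ be as in Theorem \ref{thm:main}. Fix $t>0$ and put
\[
W:=Z_n(t),\qquad v(x):=\rho_W(x)+x,\qquad V:=v(W).
\]
By Subsection \ref{sec:OU} we have $v\in\cP$, which makes all expectations below finite. The matrix $\nabla v=\nabla^2\log p_W+I_d$ is symmetric. By \eqref{eq:score},
\begin{equation}\label{eq:start}
J(W)=\E|V|^2=\E[W\cdot V-\dv v(W)].
\end{equation}

\begin{proposition}\label{prop:FI}
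For all $n\ge1$ and $t>0$, we have $J(Z_n(t))\le\theta_nJ(X_1(t))$.
\end{proposition}

\begin{proof}
Since $\theta_1=1$, assume $n\ge2$. Realize $W$ as $n^{-1/2}\sum_iY_i$, where $Y_1,\dots,Y_n$ are independent copies of $X_1(t)$. Let $B$ be given by Lemma \ref{lem:stein} for $Y_1$, and write $B_i:=B(Y_i)$ and $\rho_i:=\rho_{Y_i}(Y_i)$.

\emph{Step 1. Integration by parts.} By \eqref{eq:start} and exchangeability,
\[
J(W)=\E[Y_i\cdot\sqrt n\,V-\dv v(W)]\qquad\text{for each }i.
\]
As a function of any one summand, with the others fixed, $\sqrt n\,V$ has Jacobian $\nabla v(W)$. Thus \eqref{eq:score} in the variable $Y_i$ gives
\[
J(W)=\sqrt n\,\E[V\cdot(\rho_i+Y_i)].
\]
Alternatively, \eqref{eq:stein} in $Y_i$, followed by \eqref{eq:sym} in $Y_j$ for any $j\ne i$, gives
\[
J(W)=\E\langle B_i,\nabla v(W)\rangle=-\sqrt n\,\E[V\cdot B_i\rho_j].
\]
Averaging over the indices, we find $J(W)=\E[V\cdot U]=\E[V\cdot Q]$, where
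\[
U:=\frac1{\sqrt n}\sum_i(\rho_i+Y_i),\qquad
Q:=-\frac1{\sqrt n\,(n-1)}\sum_{i<j}(B_i\rho_j+B_j\rho_i).
\]

\emph{Step 2. Cauchy--Schwarz.} Since $\E B_i=0$ and $\E\rho_i=0$, the term $B_i\rho_j+B_j\rho_i$ integrates to zero in each of $Y_i$ and $Y_j$. So all the terms of $U$ and $Q$ are mutually orthogonal in $L^2$. Hence $\E[U\cdot Q]=0$, $\E|U|^2=J(Y_1)$ and, by \eqref{eq:key},
\[
\E|Q|^2\le\frac1{n(n-1)^2}\binom n2\,4\,\E|B_1\rho_2|^2\le\frac{2R}{n-1}J(Y_1).
\]
Now \eqref{eq:CS} with $\xi=\theta_nU+(1-\theta_n)Q$ yields
\[
J(W)\le\Bigl(\theta_n^2+(1-\theta_n)^2\frac{2R}{n-1}\Bigr)J(Y_1)=\theta_nJ(Y_1).\qedhere
\]
\end{proof}

This is enough for the first bound of Theorem \ref{thm:main}. The second uses two known estimates (see \cite[Section V]{NPS14b} and \cite{CFP19}), which we prove by the same computation.

\begin{lemma}\label{lem:flow}
For all $n\ge1$ and $t>0$,
\[
J(X_1(t))\le e^{-2t}J(X_1),\qquad
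J(Z_n(t))\le\frac{e^{-4t}}{1-e^{-2t}}\cdot\frac{d(R-1)}n.
\]
\end{lemma}

\begin{proof}
This time write $W=e^{-t}Z_n+\sigma Z$. Gaussian integration by parts gives $\E[\sigma Z\cdot V]=\sigma^2\E\dv v(W)$, so \eqref{eq:start} becomes
\[
J(W)=\E\bigl[X_i\cdot\sqrt n\,e^{-t}V-e^{-2t}\dv v(W)\bigr]\qquad\text{for each }i.
\]
As a function of $X_i$, the vector $\sqrt n\,e^{-t}V$ has Jacobian $e^{-2t}\nabla v(W)$. If $n=1$ and $J(X_1)<\infty$, then \eqref{eq:score} gives $J(W)=e^{-t}\E[V\cdot(\rho_{X_1}(X_1)+X_1)]$, and the first estimate follows from \eqref{eq:CS}.

For general $n$, let $B$ be given by Lemma \ref{lem:stein} for $X_1$, and put $\bar B:=n^{-1}\sum_iB(X_i)$. Applying \eqref{eq:stein} in each $X_i$, averaging, and then applying \eqref{eq:sym} in $Z$, we get
\[
J(W)=e^{-2t}\,\E\langle\bar B,\nabla v(W)\rangle=e^{-2t}\sigma^{-1}\E[V\cdot\bar BZ].
\]
Since $\E|\bar BZ|^2=\E\|\bar B\|^2\le d(R-1)/n$, the second estimate follows from \eqref{eq:CS}.
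\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

\begin{proof}
Integrating Proposition \ref{prop:FI} over $t>0$ and using \eqref{eq:debruijn} on both sides gives
\[
\Ent(Z_n\mid Z)\le\theta_n\Ent(X_1\mid Z).
\]
For the second bound we may assume $J(X_1)<\infty$. As in the proof of the HSI inequality \cite{LNP15}, we combine two estimates along the flow. Proposition \ref{prop:FI} and the first estimate of Lemma \ref{lem:flow} give $J(Z_n(t))\le e^{-2t}\theta_nJ(X_1)$. Take the geometric mean of this bound and the second estimate of Lemma \ref{lem:flow}, and integrate:
\[
\Ent(Z_n\mid Z)\le\sqrt{\frac{d(R-1)}n\,\theta_n\,J(X_1)}\int_0^\infty\frac{e^{-3t}}{\sqrt{1-e^{-2t}}}\dd t.
\]
The integral equals $\int_0^1u^2(1-u^2)^{-1/2}\dd u=\pi/4$.
\end{proof}

\begin{remark}
Letting $t\downarrow0$ in $J(Z_n(t))\le e^{-2t}\theta_nJ(X_1)$ and using the lower semicontinuity of Fisher information gives $J(Z_n)\le\theta_nJ(X_1)$. So the dimension can be removed from \cite[Proposition 3.2]{DWX26} as well.
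\end{remark}

\begin{thebibliography}{99}

\bibitem{ABBN04} S.~Artstein, K.~Ball, F.~Barthe and A.~Naor, \emph{On the rate of convergence in the entropic central limit theorem}, Probab. Theory Related Fields \textbf{129} (2004), 381--390.

\bibitem{BGL14} D.~Bakry, I.~Gentil and M.~Ledoux, \emph{Analysis and Geometry of Markov Diffusion Operators}, Springer, 2014.

\bibitem{BN12} K.~Ball and V.~H.~Nguyen, \emph{Entropy jumps for isotropic log-concave random vectors and spectral gap}, Studia Math. \textbf{213} (2012), 81--96.

\bibitem{Bar86} A.~R.~Barron, \emph{Entropy and the central limit theorem}, Ann. Probab. \textbf{14} (1986), 336--342.

\bibitem{Biz23} P.~Bizeul, \emph{Entropy and information jump for log-concave vectors}, C. R. Math. Acad. Sci. Paris \textbf{361} (2023), 487--493.

\bibitem{BKL26} P.~Bizeul, B.~Klartag and J.~Lehec, \emph{Presenting a proof of the Kannan--Lov\'asz--Simonovits conjecture}, arXiv:2610.05474 (2026).

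\bibitem{CFP19} T.~A.~Courtade, M.~Fathi and A.~Pananjady, \emph{Existence of Stein kernels under a spectral gap, and discrepancy bounds}, Ann. Inst. Henri Poincar\'e Probab. Stat. \textbf{55} (2019), 777--790.

\bibitem{DWX26} C.-S.~Deng, L.~Wang and L.~Xu, \emph{Quantitative bounds for high dimensional entropic CLT}, arXiv:2604.05861 (2026).

\bibitem{EMZ20} R.~Eldan, D.~Mikulincer and A.~Zhai, \emph{The CLT in high dimensions: quantitative bounds via martingale embedding}, Ann. Probab. \textbf{48} (2020), 2494--2524.

\bibitem{Hoe48} W.~Hoeffding, \emph{A class of statistics with asymptotically normal distribution}, Ann. Math. Statist. \textbf{19} (1948), 293--325.

\bibitem{JB04} O.~Johnson and A.~Barron, \emph{Fisher information inequalities and the central limit theorem}, Probab. Theory Related Fields \textbf{129} (2004), 391--409.

\bibitem{Kla23} B.~Klartag, \emph{Logarithmic bounds for isoperimetry and slices of convex sets}, Ars Inven. Anal. (2023), Paper No.~4.

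\bibitem{LNP15} M.~Ledoux, I.~Nourdin and G.~Peccati, \emph{Stein's method, logarithmic Sobolev and transport inequalities}, Geom. Funct. Anal. \textbf{25} (2015), 256--306.

\bibitem{Mai26} T.~Maitre, \emph{Improved bounds for the entropic central limit theorem in the log-concave case}, arXiv:2610.31493 (2026).

\bibitem{NPS14a} I.~Nourdin, G.~Peccati and Y.~Swan, \emph{Entropy and the fourth moment phenomenon}, J. Funct. Anal. \textbf{266} (2014), 3170--3207.

\bibitem{NPS14b} I.~Nourdin, G.~Peccati and Y.~Swan, \emph{Integration by parts and representation of information functionals}, Proc. IEEE Int. Symp. Inform. Theory (2014); arXiv:1312.5276.

\end{thebibliography}

\end{document}
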